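# Simple slow operators and quantum thermalization at finite temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yang, Jeon, Gopalakrishnan and Abanin showed that random product states thermalize unless the system has a simple slow operator (SSO), a slowly evolving operator with weight on short Pauli strings. Their extension to finite temperature requires the temperature to be high and loses a factor exponential in system size. We remove this loss. We treat an explicit product-state ensemble at high temperature on any bounded-degree interaction graph, and thermally dressed product states in spin chains at every nonzero temperature. In both cases a mean-square deviation $\delta$ from equilibrium forces a nontrivial slow operator whose squared Gibbs overlap with a $k$-body operator is at least $\delta/4$, where $k$ does not depend on system size. At high temperature $k=O(\log(1/\delta))$, and we also prove the converse. Neither translation invariance nor any condition on the spectrum is assumed.

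## I. Introduction

When an isolated many-body system fails to thermalize, one expects a conservation law to be responsible. Since every eigenstate projector is conserved, this expectation has content only once we say which conserved operators count.

Yang, Jeon, Gopalakrishnan and Abanin [1] gave an answer. They call an operator *simple* if its expectation value is typically large in an ensemble of initial states, and they prove that non-thermalization of the ensemble implies a simple slow operator. For random product states of qubits, the mean-square expectation value of $A=\sum_Pa_PP$ is $\sum_P3^{-|P|}|a_P|^2$ [2]. Simplicity then means weight on short Pauli strings, which gives the theorem its physical meaning.

Random product states have infinite temperature. To reach a small inverse temperature $\beta$ on $L$ qubits, Ref. [1] transfers its bound at the cost of a factor $e^{O(\beta L)}$. The result is informative only if all slow operators have exponentially small simplicity. This requires removing $\Theta(L)$ powers of the Hamiltonian and, by the $1/\tau$ scaling discussed there, exponentially long times. That work leaves open the characterization of simple operators for ensembles that are thermal from the outset, such as stabilizer product decompositions of the Gibbs state.

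In this Article we obtain such a characterization for two ensembles. We show that a simple operator must overlap a few-body operator in the Gibbs inner product, with constants independent of $L$. The SSO theorem then holds at finite temperature without the exponential loss. It also holds at arbitrarily low temperature in one dimension, a regime outside the reach of the transfer argument.

Several other results concern thermalization of low-entanglement states. It is proved at high temperature [3], and at all temperatures in one dimension [4], for infinite-time averages in translation-invariant systems with nondegenerate energy gaps. Our criterion needs neither hypothesis and also applies at finite times. Refs. [5,6] relate thermalization to autocorrelators and out-of-time-ordered correlators, but do not describe the simple operators of a thermal ensemble.

Our ingredients have the following origins. High-temperature Gibbs states were shown to be separable in Ref. [7], and the explicit decomposition that we use is due to Kim, Yang and Lee [8]. The dressed ensemble is a version of minimally entangled typical thermal states [9] and appears in the appendices of Ref. [1]. The spectral filtering in Section IV A is also from Ref. [1]. We use Wick polynomials and their duals [10], an analogue of reverse Poincaré inequalities [11], and the bisection method for spectral gaps [12]. Ref. [13] studies low-degree approximation under classical Gibbs measures. The new content is Theorem 1 and its consequences.

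Section II states the results. Section III bounds the ensemble variance norm, and Section IV derives the thermalization bounds. Section V gives implications and Section VI open questions. Two technical estimates are proved in the Appendices.

## II. Summary of results

*Definitions* — Consider $L$ qubits with $H=\sum_Xh_X$ and $\|h_X\|_\infty\le1$. Each term acts on at most $m$ qubits, and each qubit enters at most $g$ terms. With $\rho=e^{-\beta H}/\operatorname{tr}e^{-\beta H}$, set
$$\langle A,B\rangle_\beta=\operatorname{tr}(\rho A^\dagger B),\qquad \|A\|_\beta^2=\langle A,A\rangle_\beta .$$
A *$k$-body operator* is a combination of Pauli strings of weight $|P|\le k$. Let $\Pi_k$ be the orthogonal projection onto these operators in the Gibbs inner product. Thus $\|\Pi_kA\|_\beta$ is the largest overlap of $A$ with a normalized $k$-body operator.

For an ensemble $\mathcal E$ of normalized states, the ensemble variance norm [1] comes from the form
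$$\langle A,B\rangle_{\mathcal E}=\mathbb E_{\psi\sim\mathcal E}\langle\psi|A^\dagger|\psi\rangle\langle\psi|B|\psi\rangle .$$
If the ensemble has mean $\rho$, then $\|A\|_{\mathcal E}\le\|A\|_\beta$, because $|\langle\psi|A|\psi\rangle|^2\le\langle\psi|A^\dagger A|\psi\rangle$.

Fix $n\ge0$ and write $O=O_\parallel+O_\perp$, where $O_\parallel$ is the Gibbs-orthogonal projection onto $\operatorname{span}\{I,H,\dots,H^n\}$. Both parts are Hermitian if $O$ is. As in Ref. [1], the thermal reference value is $\langle\psi|O_\parallel|\psi\rangle$; Section V compares it with $\operatorname{tr}(\rho O)$. The mean-square deviation on timescale $\tau$ is
$$D_{f_\tau}(O)=\int_0^\infty f_\tau(t)\,\|O_\perp(t)\|_{\mathcal E}^2\,dt,\qquad f_\tau(t)=\frac{2\tau}{\pi}\frac{\sin^2(t/\tau)}{t^2}.$$
For $\tau=\infty$ we use the infinite-time average $D_\infty(O)$.

A nonzero operator $A$ is *$\tau$-slow* if $\|[H,A]-\lambda A\|_\beta\le\|A\|_\beta/\tau$ for some real $\lambda$. It is *nontrivial* if $\langle H^j,A\rangle_\beta=0$ for $0\le j\le n$.

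*Two thermal ensembles* — Let $|s\rangle$ be the product state with Bloch vectors $s=(s_1,\dots,s_L)$.

**Setting I.** The interaction graph is arbitrary and $0\le\beta\le\beta_0(m,g)$, where $\beta_0>0$ is fixed in Appendix A. Each $s_i$ is one of the six axis vectors. Define
$$p_t(s)=6^{-L}\operatorname{tr}\Big[\rho\bigotimes_i(1+t\,s_i\cdot\sigma_i)\Big].$$
The ensemble draws $|s\rangle$ with probability $p_3(s)$ [8]. The six vectors have mean zero and second moment $I/3$, so the ensemble has mean exactly $\rho$. In this setting we put $\tilde A=A$.

**Setting II.** The system is an open chain with interaction range $r$, and $\beta<\infty$ is arbitrary. Let $\mathbb E_0$ draw the $s_i$ independently and uniformly, either from the sphere or from the six axis vectors. The ensemble consists of the normalized states proportional to $\rho^{1/2}|s\rangle$, with density $q(s)=2^L\langle s|\rho|s\rangle$ relative to $\mathbb E_0$. Its mean is again $\rho$. In this setting we put $\tilde A=\rho^{1/2}A\rho^{-1/2}$, which equals $A$ when $A$ is conserved.

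*Simple operators at finite temperature* — Our first result replaces the formula $\sum_P3^{-|P|}|a_P|^2$.

> **Theorem 1.** For every operator $A$ and every $k\ge1$,
> $$\|A\|_{\mathcal E}\le\|\Pi_k\tilde A\|_\beta+\epsilon_k\|\tilde A\|_\beta .\tag{1}$$
> In Setting I, $\epsilon_k=(3/4)^{k+1}$, and moreover
> $$\|A\|_{\mathcal E}\ge5^{-k}\|\Pi_kA\|_\beta .\tag{2}$$
> In Setting II, $\epsilon_k=Ck^{-1/2+\varepsilon}$ for any $\varepsilon>0$, with $C$ depending only on $\beta,r,g,\varepsilon$.

Having the correct mean is not enough for Eq. (1). At $\beta=0$ the computational basis has mean $\rho$, yet it gives $Z^{\otimes L}$ ensemble norm one.

*Thermalization from absence of SSOs* — Informally, the main result says that non-thermalization at inverse temperature $\beta$ requires a slow operator that few-body measurements can detect at that temperature.

> **Theorem 2.** Consider either setting, and take any observable $O$, any $n\ge0$ and any $0<\tau\le\infty$. Let $\delta=D_{f_\tau}(O)/(2\|O\|_\beta^2)$ for finite $\tau$, and $\delta=D_\infty(O)/\|O\|_\beta^2$ for $\tau=\infty$. If $\delta>0$, there is a nontrivial $\tau$-slow operator $A$ with
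> $$\|\Pi_kA\|_\beta^2\ge\frac\delta4\|A\|_\beta^2 .$$
> Here $k=\lceil2\ln(4/\delta)\rceil$ in Setting I. In Setting II, $k=\lceil C\delta^{-1-\varepsilon}\rceil$ for any $\varepsilon>0$, with $C=C(\beta,r,g,\varepsilon)$. In Setting I the same operator satisfies $\|A\|_{\mathcal E}^2\ge\delta\|A\|_\beta^2$.

At $\beta=0$ the last sentence gives Theorems 1 and 2 of Ref. [1] for random product states. The number $k$ is independent of $L$, $n$ and $\tau$, so $n$ can be chosen after $k$.

*Converse* — Let $\omega_k(\tau)$ be the maximum of $\|\Pi_kA\|_\beta^2/\|A\|_\beta^2$ over nontrivial $\tau$-slow operators. This frontier involves only $H$ and $\rho$.

> **Theorem 3.** In Setting I, suppose $\omega=\omega_k(\tau)>0$, and put $T=\tau\sqrt\omega/4$. Then some nonzero $k$-body observable $O$ satisfies
> $$D_{f_T}(O)\ge\frac{\omega^2}{32\cdot125^k}\|O\|_\beta^2 .$$
> For $\tau=\infty$ the left side is $D_\infty(O)$.

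## III. The ensemble variance norm

Let $\mathcal T_S$ be the normalized partial trace over the sites $S$, tensored with the identity on $S$. It is the average of all conjugations by Pauli strings in $S$. For a string $P$ with support $S$, define
$$\partial_PA=\mathcal T_S(PA).$$
This map deletes $P$ from every string containing it and annihilates all other strings. We write $\partial_{i,a}$ when $P=\sigma_i^a$.

### A. Product states at high temperature

Pauli strings are not orthogonal in the Gibbs inner product, so we replace them by two dual bases. Attach a variable $\xi_i\in\mathbb C^3$ to each site, and define monomials $\xi^P$ by
$$e(\xi)=\bigotimes_i(1+\xi_i\cdot\sigma_i)=\sum_P\xi^PP .$$
The *Wick string* $W_P$ is the Taylor coefficient of $\xi^P$ in $e(\xi)/\operatorname{tr}[\rho\,e(\xi)]$. It equals $P$ plus a real combination of proper substrings of $P$. Hence $W_P$ is Hermitian, and $\{W_P:|P|\le k\}$ is a basis of the $k$-body operators.

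The *dual string* is $V_P=P\,\mathcal T_S(\rho)\,\rho^{-1}$. It satisfies
$$c_P(A):=\langle V_P,A\rangle_\beta=\operatorname{tr}(\rho\,\partial_PA).$$
Up to monomials of degree two or more in some $\xi_i$, we have $\partial_Pe(\xi)=\xi^Pe(\xi)$. It follows that $\langle V_P,W_Q\rangle_\beta=\delta_{PQ}$, and therefore
$$A=\sum_Pc_P(A)\,W_P=\sum_P\langle W_P,A\rangle_\beta\,V_P .$$

**Proposition 1.** *In Setting I, $p_t>0$ for $0\le t\le18$. For every $P$ and $w\in\{1,5\}$,*
$$\sum_Q|\langle W_P,W_Q\rangle_\beta|\,w^{|Q|}\le(5w/4)^{|P|},\qquad\sum_Q|\langle V_P,V_Q\rangle_{\mathcal E}|\le(5/12)^{|P|}.\tag{3}$$

The proof is in Appendix A. A Hermitian matrix is bounded above by the diagonal matrix of its absolute row sums, so
$$\Big\|\sum_Px_PW_P\Big\|_\beta^2\le\sum_P(5/4)^{|P|}|x_P|^2,\qquad\Big\|\sum_Px_PV_P\Big\|_{\mathcal E}^2\le\sum_P(5/12)^{|P|}|x_P|^2 .\tag{4}$$

*Proof of Eq. (1) in Setting I.* Let $B=(1-\Pi_k)A$ and $b_P=\langle W_P,B\rangle_\beta$, so that $b_P=0$ for $|P|\le k$. Put
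$$\Sigma=\sum_P(4/5)^{|P|}|b_P|^2,\qquad G=\sum_P(4/5)^{|P|}b_PW_P .$$
Then $\langle G,B\rangle_\beta=\Sigma$, while $\|G\|_\beta^2\le\Sigma$ by Eq. (4). Hence $\Sigma\le\|B\|_\beta^2$. Since $B=\sum_Pb_PV_P$,
$$\|B\|_{\mathcal E}^2\le\sum_{|P|>k}(5/12)^{|P|}|b_P|^2\le(25/48)^{k+1}\|B\|_\beta^2 .$$
Now use $25/48<(3/4)^2$, $\|B\|_\beta\le\|A\|_\beta$, $\|\Pi_kA\|_{\mathcal E}\le\|\Pi_kA\|_\beta$ and the triangle inequality. $\square$

*Proof of Eq. (2).* Summing site by site gives
$$p_3(s)=\sum_{s'}p_{18}(s')\prod_i\tfrac16\big(1+\tfrac12s_i\cdot s_i'\big).$$
So $p_3$ is a mixture of product distributions. In each of them, $s_i$ has mean $\mu_i=s_i'/6$ and covariance $I/3-\mu_i\mu_i^T\ge I/4$.

The function $A(s)=\langle s|A|s\rangle$ is affine in each $s_i$, so $A(s)=\sum_P(\partial_PA)(\mu)\,(s-\mu)^P$. Terms with different supports are orthogonal under a product distribution. This gives
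$$\mathbb E\big[|A(s)|^2\,\big|\,s'\big]\ge\sum_P4^{-|P|}\,\big|\mathbb E[(\partial_PA)(s)\,|\,s']\big|^2 .$$
Averaging over $s'$ and applying Jensen's inequality,
$$\sum_P4^{-|P|}|c_P(A)|^2\le\|A\|_{\mathcal E}^2\le\|A\|_\beta^2 .\tag{5}$$

Let $G$ be $k$-body and $\Gamma_{PQ}=\langle W_P,W_Q\rangle_\beta$. By Cauchy–Schwarz,
$$|\langle G,A\rangle_\beta|^2\le\Big(\sum_{P,Q}|c_P(G)|^2|\Gamma_{PQ}|5^{|Q|}\Big)\Big(\sum_{P,Q}|\Gamma_{PQ}|5^{-|Q|}|c_Q(A)|^2\Big).$$
By Eqs. (3) and (5), the first factor is at most $25^k\|G\|_\beta^2$ and the second is at most $\|A\|_{\mathcal E}^2$. Maximizing over $G$ proves Eq. (2). $\square$

### B. Dressed product states in chains

At low temperature no expansion in $\beta$ is available. We work instead with the *thermal size*
$$\mathcal D(G)=\sum_{i,a}\|\partial_{i,a}G\|_\beta^2 ,$$
which at $\beta=0$ is $\sum_P|P|\,|g_P|^2$ for $G=\sum_Pg_PP$. To a function $f(s)$ associate the operator $\hat f=2^L\,\mathbb E_0f(s)|s\rangle\langle s|$, and write $\|f\|_q^2=\mathbb E_0\,q|f|^2$. The next estimate holds for every full-rank state.

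**Proposition 2.** *Let $K=\max_{i,a}\|\rho^{-1/2}\sigma_i^a\rho^{1/2}\|_\infty$. Then*
$$\|\hat f\|_\beta^2+2K^{-2}\,\mathcal D(\hat f)\le\|f\|_q^2 .$$

*Proof.* We convert the variables into operators one at a time. For an operator-valued function $F$, let
$$\mathcal Q_jF=\mathbb E_{s_j}(1+s_j\cdot\sigma_j)\otimes F .$$
This map is unital and completely positive. Put $f_j=\mathcal Q_j\cdots\mathcal Q_1f$ and $\varphi_j(F)=\operatorname{tr}[\rho\,\mathcal Q_L\cdots\mathcal Q_{j+1}F]$. The numbers $N_j=\varphi_j(f_j^\dagger f_j)$ run from $N_0=\|f\|_q^2$ to $N_L=\|\hat f\|_\beta^2$. Their increments are
$$N_{j-1}-N_j=\varphi_j(\Delta),\qquad\Delta=\mathcal Q_j(f_{j-1}^\dagger f_{j-1})-f_j^\dagger f_j ,$$
and $\Delta\ge0$ by the Kadison–Schwarz inequality.

The definition of $K$ gives $\mathcal T_j\rho\le K^2\rho$. Hence $\varphi_j(\Delta)\ge K^{-2}\varphi_j(\mathcal T_j\Delta)$.

Write $f_j=F_0+\sum_a\sigma_j^aF_a$, with $F_0=\mathbb E_{s_j}f_{j-1}$ and $F_a=\mathbb E_{s_j}s_j^af_{j-1}$. The functions $1$ and $\sqrt3\,s_j^a$ are orthonormal, so Bessel's inequality gives
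$$\mathcal T_j\Delta=\mathbb E_{s_j}f_{j-1}^\dagger f_{j-1}-F_0^\dagger F_0-\sum_aF_a^\dagger F_a\ \ge\ 2\sum_aF_a^\dagger F_a .$$
Finally, $\mathcal Q_L\cdots\mathcal Q_{j+1}F_a=\partial_{j,a}\hat f$. A second use of Kadison–Schwarz yields $\varphi_j(F_a^\dagger F_a)\ge\|\partial_{j,a}\hat f\|_\beta^2$. Summing over $j$ completes the proof. $\square$

In Setting II, $K$ is bounded independently of $L$ by Eq. (B1) below. It remains to show that operators of small thermal size are nearly few-body.

**Proposition 3.** *In Setting II, for every $\varepsilon>0$ there is $C(\beta,r,g,\varepsilon)$ such that, for all $G$ and $k\ge1$,*
$$\|(1-\Pi_k)G\|_\beta\le Ck^{-1/2+\varepsilon}\,\mathcal D(G)^{1/2}.$$

The proof is in Appendix B.

*Proof of Eq. (1) in Setting II.* Let $f(s)$ be the expectation value of $A$ in the dressed state labeled by $s$. Then
$$\|A\|_{\mathcal E}^2=\|f\|_q^2=2^L\,\mathbb E_0\overline{f(s)}\,\langle s|\rho^{1/2}A\rho^{1/2}|s\rangle=\langle\hat f,\tilde A\rangle_\beta .$$
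Split $\hat f=\Pi_k\hat f+(1-\Pi_k)\hat f$. By Propositions 2 and 3, the two parts have norms at most $\|f\|_q$ and $CKk^{-1/2+\varepsilon}\|f\|_q$. Therefore
$$\|f\|_q^2\le\|f\|_q\big(\|\Pi_k\tilde A\|_\beta+CKk^{-1/2+\varepsilon}\|\tilde A\|_\beta\big).$$
Dividing by $\|f\|_q$ gives Eq. (1). $\square$

## IV. Thermalization bounds

### A. Thermalization from absence of SSOs

The Liouvillian $[H,\cdot]$ is self-adjoint in the Gibbs inner product, and its kernel contains the powers of $H$. For any finite sum $F(t)=\sum_\lambda F_\lambda e^{i\lambda t}$ and any Hilbert seminorm, Plancherel's theorem gives
$$\int_{-\infty}^\infty f_\tau(t)\|F(t)\|^2dt=\tau\int_{-\infty}^\infty\Big\|\sum_{|\lambda-\mu|\le1/\tau}F_\lambda\Big\|^2d\mu .\tag{6}$$

*Proof of Theorem 2.* Define a seminorm by $\|\tilde A\|_*=\|A\|_{\mathcal E}$. Let $\nu$ be the maximum of $\|A\|_*^2/\|A\|_\beta^2$ over nontrivial $\tau$-slow operators.

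Put $Y=\widetilde{O_\perp}$. The tilde commutes with time evolution and preserves nontriviality. Since $O_\perp$ is Hermitian, $\|Y\|_\beta=\|O_\perp\|_\beta\le\|O\|_\beta$.

Decompose $Y=\sum_\lambda Y_\lambda$ into eigenoperators of the Liouvillian. Every nonzero window sum $\sum_{|\lambda-\mu|\le1/\tau}Y_\lambda$ is nontrivial and $\tau$-slow. Equation (6) therefore gives
$$D_{f_\tau}(O)\le\tau\nu\int\sum_{|\lambda-\mu|\le1/\tau}\|Y_\lambda\|_\beta^2\,d\mu=2\nu\|Y\|_\beta^2 .$$
For $\tau=\infty$ we have directly $D_\infty(O)=\sum_\lambda\|Y_\lambda\|_*^2\le\nu\|Y\|_\beta^2$. In both cases $\nu\ge\delta$.

Let $A$ be a normalized maximizer. Theorem 1 gives $\|\Pi_kA\|_\beta\ge\sqrt\delta-\epsilon_k$, and the stated values of $k$ make $\epsilon_k\le\sqrt\delta/2$. $\square$

Equivalently, every observable obeys, for every $k$,
$$D_{f_\tau}(O)\le2\big(\sqrt{\omega_k(\tau)}+\epsilon_k\big)^2\|O\|_\beta^2 .\tag{7}$$

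### B. Non-thermalization from SSOs

*Proof of Theorem 3.* We use an argument of Mazur type [14]. Choose a normalized nontrivial $\tau$-slow $A$, with frequency $\lambda$, and a normalized $k$-body $G$ such that $|\langle G,A\rangle_\beta|^2=\omega$. Let $M$ be the spectral measure of $G_\perp$ for the Liouvillian, and let $J=[\lambda-\frac1{2T},\lambda+\frac1{2T}]$.

The part of $A$ with frequencies outside $J$ has norm at most $2T/\tau=\sqrt\omega/2$. Since $\langle G,A\rangle_\beta=\langle G_\perp,A\rangle_\beta$, it follows that $M(J)\ge\omega/4$.

The correlator $C(t)=\langle G,G_\perp(t)\rangle_\beta$ is the Fourier transform of $M$, and $|C(t)|$ is even. For $\mu\in J$, the window in Eq. (6), taken at timescale $T$, contains $J$. Hence
$$\int_0^\infty f_T(t)|C(t)|^2dt\ge\tfrac12M(J)^2\ge\omega^2/32 .$$
For $\tau=\infty$, the time average of $|C|^2$ is at least $M(\{\lambda\})^2\ge\omega^2$.

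Write $G=G_1+iG_2$ with $G_1,G_2$ Hermitian and $k$-body. By Eq. (2),
$$\|G_{1\perp}(t)\|_{\mathcal E}^2+\|G_{2\perp}(t)\|_{\mathcal E}^2=\|G_\perp(t)\|_{\mathcal E}^2\ge25^{-k}|C(t)|^2 .$$
The Wick coefficients of $G_1$ and $G_2$ are the real and imaginary parts of those of $G$. Equations (4) and (5) thus give $\|G_1\|_\beta^2+\|G_2\|_\beta^2\le5^k$. One of $G_1,G_2$ therefore satisfies the claim. $\square$

## V. Implications

### A. An exact criterion at high temperature

Take a sequence of systems in Setting I with $L\to\infty$, and any choice $n=n(L)$. By Eq. (7) and Theorem 3, the following are equivalent:

1. For every fixed $k$, $\omega_k(\infty)\to0$.
2. For every fixed $k$, $D_\infty(O)/\|O\|_\beta^2\to0$ uniformly over $k$-body observables.
3. $D_\infty(O)/\|O\|_\beta^2\to0$ uniformly over all observables.

No rate of convergence is required in the first condition. Theorem 1 also applies at each instant. It bounds the fluctuation of $\langle\psi(t)|O|\psi(t)\rangle$ across the ensemble, from both sides, in terms of equilibrium correlations between $O(t)$ and few-body operators.

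### B. The Gibbs expectation value

Suppose that in Setting I the Hamiltonian is translation invariant on a torus. Let $O$ act on $\ell$ sites, with $\|O\|_\infty\le1$. Then $O_\parallel$ is also the projection of the translation average $\bar O$.

The average $\bar O$ has at most $4^\ell L$ nonzero coefficients $c_P$. Those with $P\ne I$ have $|P|\le\ell$ and $|c_P|\le\ell/L$. By Eq. (4), for every $n$,
$$\|O_\parallel-\operatorname{tr}(\rho O)\|_{\mathcal E}^2\le\|\bar O-\operatorname{tr}(\rho O)\|_\beta^2\le5^\ell\ell^2/L .$$
In the absence of SSOs, typical product states therefore relax to the Gibbs value itself.

## VI. Conclusion and outlook

We have extended the SSO theorem to ensembles whose mean is exactly the Gibbs state, with constants independent of system size. In both settings, failure to thermalize implies a nontrivial slow operator that overlaps a few-body operator. At high temperature the criterion is also necessary.

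Several questions remain. In chains we have not proved the converse, and our tail $\epsilon_k$ is only polynomial. Low temperatures in higher dimensions are not covered by Theorem 1, although Proposition 2 still applies whenever $K$ is bounded, as it is for commuting Hamiltonians. Finally, as in Ref. [1], the frontier $\omega_k(\tau)$ detects the slowest mode in the system, including hydrodynamic modes. Showing that it vanishes for a specific chaotic model is a separate problem.

## Appendix A: Proof of Proposition 1

**Lemma A.** *Take at most five copies of the system, with Hamiltonian $\hat H=\sum_j\pm H^{(j)}$. For each site $i$, let $\chi_i$ be a linear functional on the operators of its copies, with $\chi_i(I)=1$ and norm at most $b$. For all $a>0$ and $0<\varepsilon\le1$ there is $\beta_0(m,g,b,a,\varepsilon)>0$ such that, for $\beta\le\beta_0$,*
$$\Big(\bigotimes_i\chi_i\Big)(e^{-\beta\hat H})=\exp\sum_Y\Phi_Y,\qquad\sum_{Y\ni i}e^{a|Y|}\sup|\Phi_Y|\le\varepsilon .$$
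*Here $Y$ runs over sets of sites, $\Phi_Y$ is an analytic function of $(\chi_i)_{i\in Y}$, and the supremum is over all allowed functionals.*

*Proof.* Group the Taylor series of $e^{-\beta\hat H}$ by the set $\gamma$ of interaction terms that appear. Each group has norm at most $(e^{5\beta}-1)^{|\gamma|}$ and factorizes over the connected components of $\gamma$.

Applying the product functional gives a polymer partition function. Its polymers are connected sets of terms, compatible when their supports are disjoint. Their weights are bounded by $\bar w(\gamma)=[b^m(e^{5\beta}-1)]^{|\gamma|}$. At most $g(emg)^j$ polymers of $j$ terms cover a given site. So for small $\beta$,
$$\sum_{\gamma:\,i\in\operatorname{supp}\gamma}\bar w(\gamma)\,e^{(1+a)|\operatorname{supp}\gamma|}\le\varepsilon\quad\text{for all }i .$$

Under this condition, the cluster expansion theorem [15] expresses the logarithm as an absolutely convergent sum over clusters. It also bounds by $\varepsilon$ the absolute sum over clusters covering $i$, evaluated with $\bar w$ and weighted by $e^{a|\text{support}|}$. Let $\Phi_Y$ collect the clusters with support $Y$. $\square$

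*Positivity.* Take one copy and $\chi_i(B)=\frac12\operatorname{tr}[B(1+t\,s_i\cdot\sigma)]$. The lemma shows that $p_t(s)\neq0$ for all $\beta\le\beta_0$. It is real, continuous in $\beta$ and positive at $\beta=0$, hence positive.

*Generating functions.* Both Gram matrices in Eq. (3) are the coefficients of $\xi^P\eta^Q$ in a function
$$R(\xi,\eta)=\frac{Z(\xi,\eta)\,Z(0,0)}{Z(\xi,0)\,Z(0,\eta)} .$$
In each case $Z$ is a product of site functionals applied to $e^{-\beta\hat H}$. The functional at site $i$ takes the value $1+\kappa\,\xi_i\cdot\eta_i$ on the identity.

For $\langle W_P,W_Q\rangle_\beta$, take $Z=2^{-L}\operatorname{tr}[e^{-\beta H}e(\xi)e(\eta)]$. This uses one copy and has $\kappa=1$.

For $\langle V_P,V_Q\rangle_{\mathcal E}$, let $\Theta_{\xi_i}(B)=B+\frac12\operatorname{tr}(B)\,\xi_i\cdot\sigma$ and $\Theta_\xi=\bigotimes_i\Theta_{\xi_i}$. Then $\sum_P\xi^PV_P=\Theta_\xi(\rho)\rho^{-1}$, and the generating function is
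$$\sum_sp_3(s)\,\langle s|\rho^{-1}\Theta_\xi(\rho)|s\rangle\,\langle s|\Theta_\eta(\rho)\rho^{-1}|s\rangle .$$
This equals $Z(\xi,\eta)/Z(0,0)$ for five copies with signs $(+,-,+,+,-)$ and the site functional
$$B_1\otimes\dots\otimes B_5\mapsto\frac1{12}\sum_{s_i}\operatorname{tr}[B_1(1+3s_i\cdot\sigma)]\,\langle s_i|B_2\Theta_{\xi_i}(B_3)|s_i\rangle\,\langle s_i|\Theta_{\eta_i}(B_4)B_5|s_i\rangle .$$
Here $\kappa=1/3$. Since the ensemble has mean $\rho$ and $\Theta_\xi$ preserves the trace, $Z(\xi,0)=Z(0,\eta)=Z(0,0)$. So this generating function also has the form $R$.

*Cumulants.* Restrict all components of $\xi$ and $\eta$ to modulus at most $1/2$, so that $|1+\kappa\,\xi_i\cdot\eta_i|\ge1/4$. After dividing each site functional by this factor, Lemma A applies with a numerical constant $b$. We choose $e^a=19\cdot31$ and $\varepsilon=1/5$, which fixes $\beta_0$.

Every monomial of $\log R$ involves both $\xi$ and $\eta$. The coefficient of $\xi^P\eta^Q$, for $P,Q\neq I$, is $\kappa\,\delta_{PQ}\delta_{|P|,1}+u_{PQ}$. Cauchy's estimate gives
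$$|u_{PQ}|\le2^{|P|+|Q|}\sum_{Y\supset\,\operatorname{supp}P\,\cup\,\operatorname{supp}Q}\sup|\Phi_Y| .$$
Summing over the three Paulis at each site,
$$\sum_{P:\,i\in\operatorname{supp}P}\ \sum_Q3^{|P|}5^{|Q|}|u_{PQ}|\le\sum_{Y\ni i}(19\cdot31)^{|Y|}\sup|\Phi_Y|\le\tfrac15 .\tag{A1}$$

*Row sums.* Let $R_{PQ}$ be the coefficients of $R$, and put $U(P)=\sum_Q|R_{PQ}|w^{|Q|}$ with $1\le w\le5$. Since $R(0,\eta)=1$, we have $U(I)=1$.

For $P\ne I$, pick a site $i$ in its support. Differentiate $R=e^{\log R}$ in the variable that $P$ selects at $i$, and compare coefficients. This gives
$$U(P)\le\kappa w\,U(P\setminus i)+\sum_{P'}\sum_{Q'}|u_{P'Q'}|\,w^{|Q'|}\,U(P\setminus P'),$$
where $P'$ runs over the substrings of $P$ that contain site $i$.

Set $\theta=5\kappa w/4$, which exceeds $1/3$. By induction on $|P|$ and Eq. (A1),
$$U(P)\le\theta^{|P|}\big(\tfrac45+\tfrac15\big)=\theta^{|P|}.$$
The cases $\kappa=1$ and $\kappa=1/3$ give the two bounds in Eq. (3). $\square$

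## Appendix B: Proof of Proposition 3

Constants here depend only on $\beta,r,g,\varepsilon$. We may assume $\varepsilon<1/4$.

### 1. Known facts about chains

The first two facts are Araki's estimates [16], in the form given in Ref. [17]. They hold for $|z|\le\beta$ and any $H'$ obtained from $H$ by deleting terms.

(a) If $Y$ is supported on an interval of $\ell$ sites, then
$$\|e^{zH'}Ye^{-zH'}\|_\infty\le e^{c\ell}\|Y\|_\infty .\tag{B1}$$

(b) Fix a cut. Let $H_j'$ consist of the terms of $H'$ supported within $j$ sites of the cut. Let $H_{j,0}'$ be the same sum without the terms that cross the cut. Then $E_j(z)=e^{-zH_j'}e^{zH_{j,0}'}$ satisfies
$$\|E_j(z)\|_\infty\le C,\qquad\|E_{j+1}(z)-E_j(z)\|_\infty\le C^j/\lfloor j/r\rfloor!\,.$$

(c) If intervals $I_1,I_2$ are separated by $\ell$ sites, the marginals of $\rho$ obey
$$(1-Ce^{-c'\ell})\,\rho_{I_1}\otimes\rho_{I_2}\le\rho_{I_1I_2}\le(1+Ce^{-c'\ell})\,\rho_{I_1}\otimes\rho_{I_2}.$$

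For (c), Ref. [17] derives $\|(\rho_{I_1}\otimes\rho_{I_2})^{-1}\rho_{I_1I_2}-1\|_\infty\le Ce^{-c'\ell}$ for the two end segments of a chain from exponential clustering. Clustering holds without translation invariance by Corollary I.2 of Ref. [18]; see Section 5.2 of Ref. [19] for this combination. The norm bounds the spectral radius, which gives the operator inequality. Partial traces pass it to subintervals.

### 2. Removing an interval

Left multiplication by a Pauli string preserves $\|\cdot\|_\beta$. By Eq. (B1), right multiplication by a string in an interval $B$ of length $\ell$ has norm at most $e^{c\ell}$. The same bound then holds for $\mathcal T_S$ with $S\subset B$, and $\partial_{i,a}$ has norm at most $e^c$.

Telescoping the identity $G-\mathcal T_iG=\sum_a\sigma_i^a\partial_{i,a}G$ over $i\in B$ yields
$$\|G-\mathcal T_BG\|_\beta\le\sqrt{3\ell}\,e^{c\ell}\,\mathcal D_B(G)^{1/2},\tag{B2}$$
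where $\mathcal D_B$ is the part of $\mathcal D$ with $i\in B$.

We also need a way to remove $B$ that has norm close to one.

**Lemma B.** *Let $\ell$ exceed a constant, and let $B^+$ be $B$ extended by $2\ell$ sites on each side, assumed to lie in the chain. There is a projection $\mathcal R$ onto the operators trivial on $B$ that acts only on $B^+$ and has norm at most $1+Ce^{-\ell}$ with respect to $\|\cdot\|_\beta$.*

*Proof.* Consider one cut of $H'$. Write $E_j=E_j(\beta/2)$, and let $H_0'$ be $H'$ without the crossing terms. Then
$$e^{\beta H'/2}E_\ell\,e^{-\beta H_0'/2}=1-E_\infty(-\beta/2)\sum_{j\ge\ell}e^{\beta H_0'/2}(E_{j+1}-E_j)e^{-\beta H_0'/2}.$$
By (a) and (b), the right side is $1+O(e^{-\ell})$ in operator norm. Multiplying by the adjoint shows that $E_\ell e^{-\beta H_0'}E_\ell^\dagger$ lies between $(1\pm Ce^{-\ell})e^{-\beta H'}$ in operator order.

Apply this successively to the two cuts at distance $\ell$ from $B$. We obtain an operator
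$$\rho'=E\,(\varrho_1\otimes\varrho_2\otimes\varrho_3)\,E^\dagger$$
lying between $(1\pm Ce^{-\ell})\rho$. The $\varrho_j$ are positive definite operators on the three pieces of the chain, and the middle piece contains $B$. The operator $E$ is invertible and supported in $B^+\setminus B$.

The orthogonal projection onto operators trivial on $B$, for the inner product defined by $\rho'$, is
$$\mathcal RG=\operatorname{tr}_B(GE\varrho_2)\,(\operatorname{tr}_B\varrho_2)^{-1}E^{-1}.$$
It acts only on $B^+$ and is a contraction for $\rho'$. Comparing $\rho'$ with $\rho$ gives the norm bound. $\square$

### 3. Recursion on the length

Fix $k$. For $G$ supported in an interval $I$, let $d_j(G)$ be its distance in $\|\cdot\|_\beta$ from the $j$-body operators supported in $I$. Define
$$\mathcal N_I(G)=\sum_{j=0}^{k-1}d_j(G)^2 .$$
Let $\mathsf N_I$ be the self-adjoint superoperator that equals $j$ on the $j$-body operators in $I$ orthogonal to all $(j-1)$-body operators in $I$. Then $\mathcal N_I$ is the quadratic form of $\min(\mathsf N_I,k)$. In particular, $\mathcal N_I^{1/2}$ is a seminorm, bounded by $\min(k,|I|)^{1/2}\|\cdot\|_\beta$.

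Let $J(x)$ be the least constant such that $\mathcal N_I\le J(x)^2\mathcal D$ on all intervals with $|I|\le x$. For fixed $x_0$, Eq. (B2) with $B=I$ bounds $J(x_0)$ independently of $k$ and $L$.

Now let $x=|I|>x_0$, with $x_0$ a large constant, and normalize $\mathcal D(G)=1$. Put $\ell=\lceil\varepsilon\ln x/(2c)\rceil$. The middle third of $I$ contains at least $x/(4\ell)$ disjoint intervals of length $\ell$. One of them, $B$, has $\mathcal D_B(G)\le4\ell/x$.

Write $I=I_1BI_2$, so that $|I_1|,|I_2|\le2x/3$. Since $B^+\subset I$, the operator $G'=\mathcal RG$ is supported on $I_1I_2$. We estimate three quantities.

*The error.* Since $G-G'=(1-\mathcal R)(G-\mathcal T_BG)$, Eq. (B2) gives
$$\|G-G'\|_\beta\le C\ell\,e^{c\ell}x^{-1/2}\le x^{-1/2+\varepsilon}.$$

*The thermal size of $G'$.* For $i\notin B^+$, the map $\partial_{i,a}$ commutes with $\mathcal R$. For the $5\ell$ sites of $B^+$, we use $\|\partial_{i,a}(G-G')\|_\beta\le e^c\|G-G'\|_\beta$. Together these give
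$$\mathcal D(G')^{1/2}\le1+Ce^{-\ell}+C\sqrt\ell\,x^{-1/2+\varepsilon}.$$

*The degree of $G'$.* In the product state $\rho_{I_1}\otimes\rho_{I_2}$, the operator space on $I_1I_2$ is a tensor product of Hilbert spaces. Its degree operator is $\mathsf N_{I_1}+\mathsf N_{I_2}$, and $\mathcal D$ is the sum of the forms of the two factors. The two degree operators commute, so
$$\min(\mathsf N_{I_1}+\mathsf N_{I_2},k)\le\min(\mathsf N_{I_1},k)+\min(\mathsf N_{I_2},k).$$
Thus the inequality with constant $J(2x/3)$ holds on $I_1I_2$ in the product state. Both $\mathcal D$ and the distances $d_j$ are monotone in the state, and allowing approximants on all of $I$ only lowers $d_j$. Fact (c) therefore gives
$$\mathcal N_I(G')^{1/2}\le(1+Ce^{-c'\ell})\,J(2x/3)\,\mathcal D(G')^{1/2}.$$

Combining the three estimates, for some $\alpha>0$,
$$\mathcal N_I(G)^{1/2}\le(1+x^{-\alpha})\,J(2x/3)+\min(k,x)^{1/2}\,x^{-1/2+\varepsilon}.$$
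With $x_j=(3/2)^jx_0$, this implies
$$J(x_{j+1})\le(1+x_j^{-\alpha})\,J(x_j)+\min(k,x_{j+1})^{1/2}\,x_j^{-1/2+\varepsilon}.$$

The product of the factors $1+x_j^{-\alpha}$ converges. The additive terms grow geometrically until $x_j$ reaches $k$ and then decay geometrically, so their sum is $O(k^\varepsilon)$. Hence $J(L)\le Ck^\varepsilon$. For $I$ the whole chain,
$$k\,\|(1-\Pi_k)G\|_\beta^2\le\mathcal N_I(G)\le C^2k^{2\varepsilon}\,\mathcal D(G),$$
which is Proposition 3. $\square$
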